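\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Split}{\textsc{Split}}

\begin{document}
\title{Short Proofs for Reconstructing Trees from Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davies, R\'acz, and Rashtchian bounded the number of traces needed to learn the labels of complete $k$-ary trees and of spiders in the tree edit distance model. We give short, self-contained proofs of these bounds. For trees of large degree, we locate the children of one node and iterate. For trees of arbitrary degree, we write down an unbiased estimator of each label. For spiders, we pass to a polynomial in one variable and average its logarithm over a circle. The proofs also remove two hypotheses: the reduction from $k$-ary trees to $k$-bit strings holds for every $k\ge2$, and the spider bound holds for every deletion probability.
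\end{abstract}

\section{Introduction}

A \emph{trace} of a binary string is the subsequence that remains after each bit is deleted independently with probability $q$. String trace reconstruction asks how many independent traces are needed to recover the string. Davies, R\'acz, and Rashtchian~\cite{DRR} posed the same question for a rooted ordered tree $X$ of known shape, whose $n$ non-root nodes carry unknown bits. We work with the following channel from their paper.

\begin{itemize}
\item \textbf{Tree Edit Distance (TED) model.} Every node other than the root is deleted with probability $q$, independently. A deleted node is replaced, in its parent's ordered list of children, by its own ordered list of children. The resulting ordered labeled tree $Y$ is a \emph{trace} of $X$.
\end{itemize}

Throughout, $q\in(0,1)$ is fixed and $p:=1-q$. The positive constants $c$, $C$, and $k_0$ depend only on $q$, and $C$ may change from line to line. \emph{With high probability} means with probability at least $1-1/n$. We write $T(k,\delta)$ for the least number of traces from which every $k$-bit string can be recovered with error probability at most $\delta$.

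\subsection{Related Work}

\subsubsection*{Previous results on string trace reconstruction}

The string problem goes back to~\cite{BKKM}, and algorithms that use only the means of single bits were studied in~\cite{HMPW}. De, O'Donnell, and Servedio~\cite{DOS} and Nazarov and Peres~\cite{NP} showed that $\exp(O(k^{1/3}))$ traces suffice for $k$-bit strings, using estimates for polynomials due to Borwein and Erd\'elyi~\cite{BE}. Chase~\cite{Chase} improved this to $\exp(\widetilde O(k^{1/5}))$. Recent preprints give an upper bound of $\exp((\log k)^{O(1)})$~\cite{BVW} and a lower bound of $k^{\Omega(\log\log k)}$~\cite{OAI}. None of these results is assumed in our proofs.

\subsubsection*{Previous results on tree trace reconstruction}

An \emph{$(n,d)$-spider} is a root with $n/d$ paths attached to it, called \emph{legs}, each having $d$ non-root nodes. The main results of~\cite{DRR} for the TED model (Theorems 3, 4, and 7 of the arXiv version) say that the following numbers of traces suffice with high probability:
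\begin{enumerate}
\item[(A)] $\exp(C\log_k n)\cdot T(k,1/n^2)$, for complete $k$-ary trees with $k\ge c\log^2 n$;
\item[(B)] $\exp(Ck\log_k n)$, for complete $k$-ary trees with any $k\ge2$;
\item[(C)] $\exp(Cd(nq^d)^{1/3})$, for $(n,d)$-spiders with $d\le\log_{1/q}n$, provided that $q<0.7$.
\end{enumerate}
That paper also treats spiders with longer legs, and complete trees in a second model called Left-Propagation. Those arguments are already brief, and we do not revisit them.

Brailovskaya and R\'acz~\cite{BR} gave an analytic proof of (B) under an extra hypothesis, which amounts to $pk>1$. Sun and Yue~\cite{SY} gave a simpler analysis of spiders, valid for all $q$, with the bound $\exp(O((nq^d/d)^{1/3}\log^{2/3}n))$. This is at least as good as (C) when $d=\Omega(\sqrt{\log n})$, but it does not give (C) for shorter legs. Maranzatto~\cite{Mar} observed that reading a tree trace in preorder gives a string trace, so that $T(n,\delta)$ traces suffice for any tree.

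\subsection{Our Results}

We prove (A), (B), and (C), each in a slightly stronger form.

\subsubsection{TED model for complete \texorpdfstring{$k$}{k}-ary trees}

\begin{theorem}\label{thm:large}
There are $k_0$ and $C$ such that, for $k\ge k_0$, a complete $k$-ary tree of depth $d$ can be reconstructed with high probability from $Cd\,p^{-d}\,T(k,1/k^2)$ traces.
\end{theorem}

\begin{theorem}\label{thm:any}
There is $C$ such that, for every $k\ge2$, a complete $k$-ary tree can be reconstructed with high probability from $\exp(C(k+\log n))$ traces.
\end{theorem}

Theorem~\ref{thm:large} implies (A), because $d\le\log_k n$ and $T(k,1/k^2)\le T(k,1/n^2)$. Theorem~\ref{thm:any} implies (B), because $k+\log n\le 2k\log_k n$. For $k<k_0$, the bound in Theorem~\ref{thm:any} is $\exp(O(\log_k n))$, so the two theorems together give the following.

\begin{corollary}\label{cor:all}
The bound in \textup{(A)} holds for every $k\ge2$.
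\end{corollary}

In particular, $\mathrm{poly}(n)$ traces suffice for all $k\le\log^3n$, which answers a question of~\cite{DRR}. With the string bound of~\cite{BVW}, this range extends to $k\le\exp((\log n)^{\varepsilon})$ for some $\varepsilon>0$.

\subsubsection{Spiders}

\begin{theorem}\label{thm:spider}
For every $q\in(0,1)$ there is $C$ such that an $(n,d)$-spider with $d\le\log_{1/q}n$ can be reconstructed from $\exp(Cd(nq^d)^{1/3})$ traces, with error probability at most $1/n^2$.
\end{theorem}

This is (C) without the restriction on $q$.

\subsection{Overview of TED Deletion Algorithms}

Both algorithms find the origin of a node by counting the survivors that precede it in preorder.

For large degree we keep the plan of~\cite[Section 3.1]{DRR}: round the sizes of the gaps between recognizable siblings, and then run a string algorithm on each group of $k$ leaves. There, all paths are located at once by means of anchor paths at every level. We analyze only the children of the root, which can be recognized from the sizes of their subtrees. The subtree below a surviving child is again a trace, so the same step can be repeated. Its error probability drops rapidly with the size of the subtree, and this is why $k$ need not grow with $n$.

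For arbitrary degree we borrow two ideas from~\cite{BR}: use only paths that survive to full depth, and treat the levels separately. Their proof counts the left siblings that retain a path of full length. This leads to a branching recursion and to the hypothesis $pk>1$. We count \emph{all} survivors in the subtrees of the left siblings. These counts are independent binomials, and a single Fourier integral inverts each of them. We then need neither the stable traces of~\cite{DRR} nor the polynomial estimate and pairwise comparisons of~\cite{BR}.

\subsection{Overview of Spider Techniques}

We recover the labels one depth at a time, reading them only from intact legs. This idea appears in~\cite[Section 5.4]{DRR}, where it gives a weaker bound because damaged legs are discarded, which raises the deletion probability to $1-p^d$. We keep the damaged legs as placeholders, so the deletion probability is $q^d$. The generating function is then a one-variable version of that in~\cite{SY}. To bound it from below we use the Mahler measure argument of~\cite[Section 5.1]{DOS}, on a circle centered at $q^d/3$. This replaces the harmonic measure estimates of~\cite{DRR}, and it treats all $d$ and $q$ at once.

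\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ted} proves Theorems~\ref{thm:large} and~\ref{thm:any}. Section~\ref{sec:spider} proves Theorem~\ref{thm:spider} and does not depend on Section~\ref{sec:ted}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Standard tree definitions.}
The root has depth $0$, and $X_u$ denotes the subtree formed by $u$ and its descendants. The \emph{index} of a node is the number of its left siblings. The \emph{preorder} lists the root and then, recursively, the subtrees of its children from left to right. In a complete $k$-ary tree of depth $d$ we have $k^d\le n\le k^{d+1}$, and a subtree rooted at depth $t$ has
\[
N_t:=1+k+\dots+k^{d-t}
\]
nodes. We give a surviving node the same name in $X$ and in $Y$, although an algorithm sees only the shape and labels of $Y$.

A deletion changes neither the preorder of the remaining nodes nor the ancestor relation among them. Hence:
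\begin{enumerate}
\item[(P1)] The preorder of $Y$ is the preorder of $X$ with the deleted nodes left out.
\item[(P2)] If $u$ survives, then $Y_u$ is the trace of $X_u$ produced by the deletions below $u$.
\end{enumerate}

\paragraph{Tail bounds.}
Hoeffding's inequality says that a sum of $M$ independent variables, each confined to an interval of length $R$, differs from its mean by $\lambda$ or more with probability at most $2\exp(-2\lambda^2/(MR^2))$. Chernoff's bound says that a binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

\paragraph{Two bounds for strings.}
We will use
\begin{equation}\label{eq:string}
q^{T(k,\delta)}\le2\delta
\qquad\text{and}\qquad
T(k,1/k^2)\le\exp(Ck^{1/3})\quad\text{for }k\ge1/q.
\end{equation}
For the first, take two strings that differ only in their first bit. With probability $q^T$ this bit is missing from all of $T$ traces, and then the two strings cannot be told apart. So any algorithm errs on one of them with probability at least $q^T/2$. The second is the bound of~\cite{DOS,NP}. It is also the case $d=1$ of Theorem~\ref{thm:spider}, since a star is a string.

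\section{Reconstructing Trees, TED Deletion Model}\label{sec:ted}

\subsection{Proof of Theorem~\ref{thm:large} Concerning Large Degree Trees}

We assume that $k\ge k_0$, with $k_0$ large enough for the inequalities below.

\subsubsection*{The \Split\ algorithm}

Let $X$ be a complete $k$-ary tree of depth at least $2$, and put $N:=N_1>k$. Given a trace $Y$, the algorithm \Split\ does the following.
\begin{enumerate}
\item Mark every non-root node whose subtree in $Y$ has more than $pN/2$ nodes.
\item List the non-root nodes of $Y$ in preorder, and cut the list just before each marked node.
\item Divide the length of each piece by $pN$ and round to the nearest integer. Assign to each marked node the sum of these integers over the pieces that precede it.
\end{enumerate}
We say that \Split\ \emph{succeeds} if it marks exactly the surviving children of the root of $X$, and assigns to each of them its index in $X$.

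\begin{lemma}\label{lem:split}
\Split\ fails with probability at most $e^{-c\sqrt N}$, where $c:=p^2/5$.
\end{lemma}

\begin{proof}
Call the $k$ subtrees rooted at the children of the root \emph{blocks}, and let $b:=\lceil\sqrt N\rceil$. Consider two conditions:
\begin{enumerate}
\item[(i)] among any $b$ consecutive children of the root, at least one survives;
\item[(ii)] for $1\le g\le b$, the number of survivors in any $g$ consecutive blocks differs from $gpN$ by less than $pN/2$.
\end{enumerate}
By Hoeffding's inequality and a union bound, the probability that one of them fails is at most
\[
kq^b+2kb\,e^{-p^2N/(2b)}\le3N^2e^{-p^2\sqrt N/4}\le e^{-c\sqrt N}.
\]
Suppose that both hold. Every surviving child of the root is marked, by (ii) with $g=1$. A deeper node has a subtree with at most $N/k\le pN/2$ nodes, so it is not marked. By (P1), every cut therefore falls at the start of a block. By (i), each piece other than the last consists of the survivors of some number $g\le b$ of consecutive blocks, where $g=0$ is possible for the first piece. By (ii), step 3 rounds the length of this piece to $g$. So each marked node is assigned the number of blocks to its left, which is its index.
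\end{proof}

\subsubsection*{Finishing the proof of Theorem~\ref{thm:large}}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix a node $v$ at depth $d-1$, and let $u_0,\dots,u_{d-1}=v$ be the path to it from the root. We will learn the labels of this path and of the $k$ children of $v$.

In a trace, we search for $v$ by starting at the root and making $d-1$ steps. Step $i$, for $0\le i\le d-2$, runs \Split\ with $N=N_{i+1}$ on the subtree at the current node, and moves to a node that was assigned the index of $u_{i+1}$. If there is no such node, we discard the trace. Call the search \emph{correct} if it follows the path to $v$ when the whole path survives, and discards the trace otherwise.

If the search is not correct, then for some $i$ the nodes $u_1,\dots,u_i$ survive and \Split\ fails on $Y_{u_i}$. Put $h=d-1-i$, so that $\sqrt{N_{i+1}}\ge k^{h/2}\ge h\sqrt k$. By (P2) and Lemma~\ref{lem:split}, the search is incorrect with probability at most
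\begin{equation}\label{eq:search}
\sum_{i=0}^{d-2}p^ie^{-c\sqrt{N_{i+1}}}
\le p^{d-1}\sum_{h\ge1}\bigl(e^{-c\sqrt k}/p\bigr)^h
\le2p^{d-2}e^{-c\sqrt k}.
\end{equation}

Let $\tau:=T(k,1/k^2)$ and $K:=2+8\log(1/q)$, and take a batch of $M:=\lceil K\tau p^{1-d}\rceil$ traces. Copy the labels of the path from the first trace that is not discarded. From each of the first $\tau$ such traces, read the labels on the children of the node found, and give these $\tau$ strings to an optimal string algorithm. The answer is right unless one of three events occurs.
\begin{itemize}
\item Some search is incorrect. By \eqref{eq:search} and \eqref{eq:string}, this has probability at most $C\tau e^{-c\sqrt k}\le1/k^2$.
\item The path survives in fewer than $\tau$ traces. The expected number of such traces is at least $K\tau$, so by Chernoff's bound and \eqref{eq:string} this has probability at most $e^{-K\tau/8}\le q^\tau\le2/k^2$.
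\item The string algorithm errs when run on the children of $v$ in the first $\tau$ traces in which the path survives. Deletions of these children are independent of the path, so this has probability at most $1/k^2$.
\end{itemize}
Thus a batch gives a wrong answer for $v$ with probability at most $4/k^2$.

Take the majority answer over $4d$ independent batches. It is wrong with probability at most $2^{4d}(4/k^2)^{2d}\le k^{-2d}$, as $k\ge16$. We use the same $4dM\le Cd\,p^{-d}\tau$ traces for all $k^{d-1}$ choices of $v$. This recovers every label of $X$, with error probability at most $k^{-d-1}\le1/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:any} Concerning Arbitrary Degree Trees}

\begin{lemma}\label{lem:kernel}
For integers $N\ge1$ and $b\ge0$ there is a real function $f_{N,b}$ on the nonnegative integers such that $|f_{N,b}(s)|\le\exp(5s/(pN)^2)$ and, for every integer $a\ge0$,
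\[
\E f_{N,b}\bigl(\Bin(aN,p)\bigr)=\mathbf 1\{a=b\}.
\]
\end{lemma}

\begin{proof}
Define
\[
w(\theta):=\frac{e^{i\theta/N}-q}{p},
\qquad
f_{N,b}(s):=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ib\theta}\,w(\theta)^s\,d\theta .
\]
This is real, since $w(-\theta)=\overline{w(\theta)}$. The identity follows from $\E\,w^{\Bin(aN,p)}=(q+pw)^{aN}=e^{ia\theta}$. The bound follows from $|w|^2=1+2q(1-\cos(\theta/N))/p^2\le\exp(\pi^2/(pN)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
For a leaf $\ell$ of $X$, let $u_0(\ell),\dots,u_d(\ell)$ be the path to it from the root, and let $a_t(\ell)$ be the index of $u_t(\ell)$. The nodes at depth $d$ in $Y$ are exactly the leaves whose whole path survives. For such a leaf, let $S_t(\ell)$ be the number of nodes strictly between $u_{t-1}(\ell)$ and $u_t(\ell)$ in the preorder of $Y$.

In $X$, the corresponding intervals have $a_t(\ell)N_t$ nodes. They are disjoint from each other and from the path. So by (P1), conditionally on the survival of the path, the variables $S_1(\ell),\dots,S_d(\ell)$ are independent and $S_t(\ell)\sim\Bin(a_t(\ell)N_t,p)$.

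Let $v$ be a node at depth $r\ge1$. Choose a leaf $\ell^*$ of $X_v$, and put $b_t:=a_t(\ell^*)$. From a trace $Y$ we can compute
\[
Z:=\sum_{\ell\text{ at depth }d\text{ in }Y}\mathrm{label}(u_r(\ell))\prod_{t=1}^df_{N_t,b_t}(S_t(\ell)).
\]
Each path survives with probability $p^d$. By Lemma~\ref{lem:kernel}, every leaf other than $\ell^*$ contributes zero in expectation, and so
\[
\E Z=p^d\cdot\mathrm{label}(v).
\]
Since $S_t\le kN_t$ and $\sum_t1/N_t\le2$, we also have $|Z|\le D:=n\exp(10k/p^2)$.

Average $Z$ over $\lceil8D^2p^{-2d}\log(2n^2)\rceil$ traces. By Hoeffding's inequality, the average differs from $\E Z$ by less than $p^d/2$, and so determines the label of $v$, except with probability at most $1/n^2$. Now take a union bound over $v$. As $d\le\log_2n$, the number of traces is at most $\exp(C(k+\log n))$.
\end{proof}

\section{Reconstructing Spiders}\label{sec:spider}

\subsection{Spider Algorithm Preliminaries}

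Let $m:=n/d$ be the number of legs, and let $Q:=q^d$ be the probability that a leg disappears. Fix a depth $r\in\{1,\dots,d\}$, and let $x=(x_0,\dots,x_{m-1})$ be the labels at that depth, from left to right.

Number the nonempty legs of a trace $0,1,\dots$ from the left. For $0\le j<m$, let $Z_j$ be the label at depth $r$ on leg $j$ if this leg exists and has all $d$ of its nodes, and let $Z_j:=0$ otherwise. Leg $s$ of $X$ is intact with probability $p^d$. Independently, the number of nonempty legs to its left is $\Bin(s,1-Q)$. Hence the means $\mu_j(x):=\E Z_j$ depend on the labels only through $x$, and
\begin{equation}\label{eq:gf}
\sum_{j=0}^{m-1}\mu_j(x)\,w^j=p^d\sum_{s=0}^{m-1}x_s\bigl(Q+(1-Q)w\bigr)^s
\qquad(w\in\mathbb C).
\end{equation}

We will evaluate this identity using a circle that touches the unit circle from inside. For $0<\rho\le1/3$, put
\[
z(\theta):=\rho+(1-\rho)e^{i\theta},
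\qquad
y(\theta):=1-|z(\theta)|^2=4\rho(1-\rho)\sin^2(\theta/2).
\]

\begin{lemma}\label{lem:arc}
Let $B$ be a polynomial with coefficients in $\{-1,0,1\}$ and $B(0)\ne0$, and let $L\ge1$. Then $|B(z(\theta))|\ge(\rho/8)^L$ for some $\theta$ with $|\theta|\le\pi/L$.
\end{lemma}

The proof is in Section~\ref{sec:arc}.

\subsection{Proof of Theorem~\ref{thm:spider} Concerning \texorpdfstring{$(n,d)$}{(n,d)}-spiders with Small \texorpdfstring{$d$}{d}}

\begin{proof}[Proof of Theorem~\ref{thm:spider}]
Set $\rho:=Q/3$ and $L:=(nQ)^{1/3}$. The hypothesis on $d$ says that $L\ge1$. Note also that $\log n=d\log(1/q)+3\log L\le CdL$.

Given distinct $x,x'\in\{0,1\}^m$, write $\sum_s(x_s-x'_s)z^s=z^\sigma B(z)$ with $\sigma<m$ and $B(0)\neq0$. Take $\theta$ from Lemma~\ref{lem:arc}, and put $z:=z(\theta)$, $y:=y(\theta)$, and $w:=(z-Q)/(1-Q)$. Then $y\le8/9$ and $my\le n\rho\pi^2/L^2\le4L$. Using $1-y\ge e^{-3y}$ on $[0,8/9]$, and then $z-Q=(1-\rho)e^{i\theta}-2\rho$ and $1-Q\ge p$, we get
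\[
|z|^\sigma\ge(1-y)^{m/2}\ge e^{-6L},
\qquad
|w|^j=\Bigl(1+\frac{2y}{(1-Q)^2}\Bigr)^{j/2}\le e^{4L/p^2}\quad(0\le j<m).
\]
Subtracting \eqref{eq:gf} for $x'$ from \eqref{eq:gf} for $x$ gives
\[
m\,e^{4L/p^2}\max_j|\mu_j(x)-\mu_j(x')|\ \ge\ p^d\,|z|^\sigma|B(z)|\ \ge\ p^de^{-6L}(q^d/24)^L .
\]
Therefore $\max_j|\mu_j(x)-\mu_j(x')|\ge\eta:=e^{-CdL}$ for all distinct $x$ and $x'$.

Take $\lceil2\eta^{-2}\log(2n^3)\rceil=\exp(O(dL))$ traces, and compute the empirical mean of each $Z_j$ at each depth $r$. By Hoeffding's inequality, all $n$ of these are less than $\eta/2$ from their expectations, except with probability at most $1/n^2$. In that case, at each depth the true $x$ is the only vector whose means are all less than $\eta/2$ from the empirical ones, and we output it.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:arc}}\label{sec:arc}

\begin{proof}[Proof of Lemma~\ref{lem:arc}]
Comparison with a geometric series gives $|B(\rho)|\ge1-\rho/(1-\rho)\ge1/2$ and, for $0<|\theta|\le\pi$,
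\[
|B(z(\theta))|\le\frac1{1-|z(\theta)|}\le\frac2{y(\theta)}\le\frac1{\rho\sin^2(\theta/2)} .
\]
The logarithm of the right side is nonnegative. Its mean over $[-\pi,\pi]$ is $\log(4/\rho)$, because $\log|\sin(\theta/2)|$ has mean $-\log2$.

Let $\lambda$ be the maximum of $|B(z(\theta))|$ over $|\theta|\le\pi/L$. By Jensen's formula, the value of $\log|B|$ at the center of a circle is at most its mean over the circle. Thus
\[
-\log2\le\frac1{2\pi}\int_{-\pi}^{\pi}\log|B(z(\theta))|\,d\theta\le\frac{\log\lambda}{L}+\log\frac4\rho ,
\]
and so $\lambda\ge(\rho/8)^L$.
\end{proof}

\section{Conclusion}

The bounds of~\cite{DRR} for the TED model follow from counting survivors, together with one Fourier integral and Jensen's formula. For every $k\ge2$, a complete $k$-ary tree needs at most $\exp(O(\log_kn))$ times as many traces as a $k$-bit string.

\subsection{Future Directions}

\begin{enumerate}
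\item \textbf{Dependence on the depth.} Both tree algorithms wait for an entire path to survive, which costs a factor of $p^{-d}$. Can this be avoided? The question in~\cite{DRR} of whether $\mathrm{polylog}(n)$ traces suffice for binary trees is not settled by our arguments.
\item \textbf{A reduction for spiders.} Is there an analogue of Theorem~\ref{thm:large} for spiders with short legs, which would turn any bound for strings into a bound in terms of $nq^d$?
\end{enumerate}

\end{document}
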